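\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\BFnd}{BF_{*}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\title[Fully extended 3d General Relativity]{A short proof that three-dimensional General Relativity is a fully extended BV-BFV theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

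\begin{abstract}
We give a short proof of the theorem of Canepa and Schiavina that three-dimensional General Relativity is a fully extended BV-BFV theory, strongly equivalent to nondegenerate BF theory at every codimension. One superfield identity, valid on all strata, replaces both the bulk computation and the three explicit symplectic reductions. It also yields the boundary, corner and vertex data in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}, a Batalin--Vilkovisky theory \cite{BV} on a manifold with boundary comes with a Batalin--Fradkin--Vilkovisky theory \cite{BFr} on the boundary, which records the failure of gauge invariance. If the construction can be repeated on corners, and so on down to points, the theory is called fully extended. Every step requires the reduction of a closed two-form, and this reduction may be singular. For General Relativity (GR), the first step succeeds in the Einstein--Hilbert formulation \cite{CSEH} and fails in the four-dimensional tetrad formulation \cite{CSPCH}.

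Canepa and Schiavina \cite{CS} proved that three-dimensional GR in triad variables is fully extended, and that the classical equivalence with nondegenerate BF theory \cite{Wit} lifts to a strong equivalence on all strata. They solve for the kernel of the two-form in codimensions one, two and three, and integrate it to find coordinates on each quotient. They then write a map to BF theory on each stratum and check three commutative squares. In the bulk they rely on a theorem of Cattaneo, Schiavina and Selliah \cite{CSS}, in which the equality of the two actions is left to a long computation.

In this paper we prove the same results from scratch, the bulk equivalence included. Let $\xi$ be the diffeomorphism ghost and $\delta$ the de Rham differential on fields. Everything follows from conjugating $\delta+d_\omega$ by $\exp(\iota_\xi)$. This transforms the symplectic potential and the action of BF theory simultaneously, by a formula that is the same on every stratum. In the bulk the outcome is GR, with an explicit boundary term. Since the change of variables contains no derivatives, the reductions for GR can then be read off from BF theory, and no kernel has to be computed.

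The change of variables is not new. Conjugation by $\exp(\iota_\xi)$ is a classical device in the BRST treatment of diffeomorphisms \cite{BB}. The closest precedent for our computation is due to Constantinidis, Gieres, Piguet and Sarandy \cite[Sections 2.2--2.3]{CGPS}. They apply this operator to the BF superfields, set one zero-form component to zero, and obtain the BRST transformations and the action of gravity. The antifield $\xi^\dag$ is added there by hand, although a version of our formula for it is visible in their equation (2.42), and neither the map of symplectic forms nor boundary data are considered. The same exponential appears in the generating function of \cite{CSS}, and the maps on higher strata are written in components in \cite{CS}. Keeping track of densities rather than integrals follows \cite{MSW,SCS}. What we add is the inclusion of $\delta$ in the conjugation, the single formula for all strata, and its use in place of the reductions.

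Sections \ref{sec:prelim} and \ref{sec:theories} contain the definitions and the statements. In Section \ref{sec:change} we establish the superfield identity and the bulk equivalence. In Section \ref{sec:extended} we deduce the two main theorems and list the resulting data. Section \ref{sec:cosmo} treats the cosmological constant.

\section{Preliminaries}\label{sec:prelim}

We recall the definitions of \cite{MSW,CS} in dimension three. Let $M=M^{(0)}$ be a compact oriented three-manifold with a stratification, that is, a chain of embedded submanifolds $M^{(k)}$ of codimension $k\leq 3$. As in \cite[Section 3.1]{CS}, we take $M^{(k+1)}$ to be the boundary of $M^{(k)}$. In the presence of corners this is meant face by face. Each face has its own space of fields and its own projection, and terms involving $M^{(k+1)}$ are summed over the faces of $M^{(k)}$ (see \cite{Ang} for the bookkeeping). A \emph{space of fields} is an open set of sections of a graded vector bundle, connections being measured from a reference connection.

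\begin{definition}\label{def:extended}
A \emph{fully extended BV-BFV theory} $\mathfrak{F}^{\uparrow 3}$ assigns to each $M^{(k)}$ a space of fields $\cF^{(k)}$ carrying
\begin{enumerate}
\item a local one-form $\alpha^{(k)}$ of degree $k-1$, with $\varpi^{(k)}=\delta\alpha^{(k)}$ weakly symplectic;
\item a local functional $S^{(k)}$ of degree $k$;
\item an evolutionary vector field $Q^{(k)}$ of degree $1$, with $[Q^{(k)},Q^{(k)}]=0$;
\item for $k\leq2$, a surjective submersion $\pi^{(k)}\colon\cF^{(k)}\to\cF^{(k+1)}$ that projects $Q^{(k)}$ to $Q^{(k+1)}$.
\end{enumerate}
These data must satisfy
\begin{equation}\label{axiom}
\iota_{Q^{(k)}}\varpi^{(k)}=\delta S^{(k)}+\pi^{(k)*}\alpha^{(k+1)},
\end{equation}
where the last term is absent for $k=3$. A BV theory is \emph{fully extendable} if, for every stratification, it is the codimension-$0$ part of such a theory.
\end{definition}

The extension in \cite{CS} is produced by the following procedure. Given the data on $M^{(k)}$, write the boundary term $\iota_{Q^{(k)}}\varpi^{(k)}-\delta S^{(k)}$ as $\check\pi^*\check\alpha$. Here $\check\pi\colon\cF^{(k)}\to\check\cF^{(k+1)}$ records the values along $M^{(k+1)}$ of all components of the fields and of their transversal jets.

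\begin{definition}\label{def:induced}
An extension is \emph{induced} if, for every $k\leq 2$, one has $\pi^{(k)}=\pi_{\mathrm{red}}\circ\check\pi$, where $\pi_{\mathrm{red}}$ is a surjective submersion whose vertical bundle\footnote{The fibres need not be connected. This is also the convention of \cite{CS}, where the boundary fields do not remember on which side of the boundary triad the transversal vector lies.} is the kernel of $\delta\check\alpha$, and
\begin{equation}\label{baction}
\tfrac12\iota_{Q^{(k)}}\iota_{Q^{(k)}}\varpi^{(k)}=\pi^{(k)*}S^{(k+1)}.
\end{equation}
\end{definition}

\begin{definition}\label{def:equiv}
A \emph{strong equivalence} between fully extended theories $\mathfrak{F}_1^{\uparrow3}$ and $\mathfrak{F}_2^{\uparrow3}$ consists of degree-$0$ symplectomorphisms $\psi^{(k)}\colon\cF_1^{(k)}\to\cF_2^{(k)}$ such that $\psi^{(k)*}S_2^{(k)}=S_1^{(k)}$ and $\pi_2^{(k)}\circ\psi^{(k)}=\psi^{(k+1)}\circ\pi_1^{(k)}$.
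\end{definition}

We call a map of fields \emph{pointwise} if its value at $x$ is a smooth function of $x$ and of the values of the fields at $x$. A pointwise diffeomorphism, whose inverse is required to be pointwise too, preserves local forms, evolutionary vector fields and supports of variations.

All signs follow the Koszul rule for the total parity: ghost number, plus form degree on $M$, plus form degree on the space of fields. Internal indices carry no parity. Thus $d$, $\delta$ and $Q$ are odd, $d$ anticommutes with the other two, and $\iota_Q$ is the even derivation with $\iota_Q\delta\phi=Q\phi$. An integral selects the component of top degree, written with the $dx^\mu$ on the right, so it commutes with $\delta$ and $\iota_Q$. We give $M^{(k+1)}$ the boundary orientation multiplied by $(-1)^{3-k}$. Stokes' formula then reads
\begin{equation}\label{stokes}
\int_{M^{(k)}}d\beta=\int_{M^{(k+1)}}\beta\qquad\text{for odd }\beta.
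\end{equation}

\section{Three-dimensional General Relativity and BF theory}\label{sec:theories}

Fix an $SO(2,1)$-bundle over $M$, with associated Minkowski bundle $\cV$ and adjoint bundle $\wedge^2\cV$. The volume form $\Tr\colon\wedge^3\cV\to\mathbb{R}$ defines an invariant nondegenerate pairing $\pair{u}{x}=\Tr(u\wedge x)$ between $\cV$ and $\wedge^2\cV$. We extend it to forms and make it graded symmetric. Square brackets denote the action of $\wedge^2\cV$ on either bundle. A \emph{triad} is a $\cV$-valued one-form that is an isomorphism $TM\to\cV$.

\subsection{Three-dimensional BF theory}

The fields on $M^{(k)}$ are the components of two odd superfields
\[
\cB=\tau+B+A^\dag+\chi^\dag,\qquad \cA=\chi+A+B^\dag+\tau^\dag,
\]
with values in $\cV$ and $\wedge^2\cV$ respectively. The component of form degree $p$ has ghost number $1-p$, and $A$ is a connection. Writing $F_\cA=d\cA+\frac12[\cA,\cA]$, set
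\begin{gather*}
\alpha^{(k)}_{BF}=\int_{M^{(k)}}\pair{\cB}{\delta\cA},\qquad S^{(k)}_{BF}=\int_{M^{(k)}}\pair{\cB}{F_\cA},\\
Q\cB=d_\cA\cB,\qquad Q\cA=F_\cA .
\end{gather*}
The projection is the pullback $r$ of forms to the next stratum. \emph{Nondegenerate} BF theory $\mathfrak{F}^{\uparrow3}_{\BFnd}$ is obtained by requiring $B$ to be the pullback of a triad on $M$.\footnote{In particular $B$ is injective on $TM^{(k)}$. An injective $B$ that does not extend to a triad has to be left out for the projections to be onto, although all formulas below make sense for it.}

The next statement is standard \cite{AKSZ,CMR}. We include the proof to fix the signs.

\begin{proposition}\label{prop:BF}
$\mathfrak{F}^{\uparrow3}_{\BFnd}$ is a fully extended theory, and it satisfies \eqref{baction}.
\end{proposition}

\begin{proof}
The form $\varpi^{(k)}_{BF}=\int\pair{\delta\cB}{\delta\cA}$ pairs forms of complementary degrees, so it is weakly symplectic. The identities $d_\cA F_\cA=0$ and $d_\cA^2=[F_\cA,\cdot\,]$ give $Q^2=0$. Together with $\delta F_\cA=-d_\cA\delta\cA$, they also give
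\begin{align*}
\iota_Q\pair{\delta\cB}{\delta\cA}&=\pair{d_\cA\cB}{\delta\cA}+\pair{\delta\cB}{F_\cA}=\delta\pair{\cB}{F_\cA}+d\pair{\cB}{\delta\cA},\\
\tfrac12\iota_Q\iota_Q\pair{\delta\cB}{\delta\cA}&=\pair{d_\cA\cB}{F_\cA}=d\pair{\cB}{F_\cA}.
\end{align*}
Integrating with \eqref{stokes} yields \eqref{axiom} and \eqref{baction}. The pullback $r$ commutes with $Q$. It is linear and has a continuous linear right inverse, given by extension along a collar. Triads form an open set, hence so do their successive pullbacks, and $r$ is a surjective submersion between these open sets.
\end{proof}

\subsection{Three-dimensional General Relativity}

The fields are a triad $e$, a connection $\omega$, and ghosts $c\in\Omega^0[1](M,\wedge^2\cV)$ and $\xi\in\Gamma[1](TM)$. Their antifields are
\begin{align*}
e^\dag&\in\Omega^2[-1](M,\wedge^2\cV),& \omega^\dag&\in\Omega^2[-1](M,\cV),\\
c^\dag&\in\Omega^3[-2](M,\cV),& \xi^\dag&\in\Omega^3[-2](M,T^*M).
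\end{align*}
The contraction $\iota_\xi$ is an even derivation. We set $L^\omega_\xi=\iota_\xi d_\omega-d_\omega\iota_\xi$ and $[\xi,\xi]^\mu=2\xi^\nu\partial_\nu\xi^\mu$. For an even vector field $Y$, the three-form $\iota_Y\xi^\dag$ is obtained by evaluating the factor $T^*M$ on $Y$.

\begin{definition}[\cite{CS}]\label{def:GR}
The BV theory $\mathfrak{F}^{\uparrow0}_{GR}$ consists of the space $\cF_{GR}^{(0)}$ of these fields and antifields, together with
\begin{align*}
\alpha_{GR}=\int_M&\pair{e^\dag}{\delta e}+\pair{\omega^\dag}{\delta\omega}+\pair{c^\dag}{\delta c}+\iota_{\delta\xi}\xi^\dag,\\
S_{GR}=\int_M&\pair{e}{F_\omega}+\pair{e^\dag}{L_\xi^\omega e-[c,e]}+\pair{\omega^\dag}{\iota_\xi F_\omega-d_\omega c}\\
&+\tfrac12\pair{c^\dag}{\iota_\xi\iota_\xi F_\omega-[c,c]}+\tfrac12\iota_{[\xi,\xi]}\xi^\dag,
\end{align*}
and the unique evolutionary vector field $Q_{GR}$ such that $\iota_{Q_{GR}}\delta\alpha_{GR}=\delta S_{GR}$ on variations supported in the interior of $M$.
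\end{definition}

\begin{remark}\label{rem:boundaryterm}
As observed in \cite[Section 3.2]{CS}, equation \eqref{axiom} can hold only after a boundary term has been added to $S_{GR}$. Such a term changes neither $Q_{GR}$ nor the two-form $\delta\check\alpha$ to be reduced. We use
\begin{equation}\label{S0}
S^{(0)}_{GR}=S_{GR}+\int_M d\iota_\xi\pair{e}{e^\dag},
\end{equation}
a coordinate-free counterpart of the term $\int d(e\,e_n^\dag\xi^n)$ used there. No further adjustment is needed on the other strata.
\end{remark}

We can now state the two main theorems of \cite{CS}.

\begin{theorem}\label{thm:extend}
The BV theory $\mathfrak{F}^{\uparrow0}_{GR}$ is fully extendable. More precisely, it has an induced extension $\mathfrak{F}^{\uparrow3}_{GR}$, whose data are those of Proposition \ref{prop:data}.
\end{theorem}

\begin{theorem}\label{thm:equiv}
The theories $\mathfrak{F}^{\uparrow3}_{GR}$ and $\mathfrak{F}^{\uparrow3}_{\BFnd}$ are strongly equivalent.
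\end{theorem}

\section{From GR to BF theory}\label{sec:change}

\subsection{Notation and strategy}

Fix a stratum $N=M^{(k)}$. By \emph{gravitational variables} on $N$ we mean fields $e,\omega,c,\xi,e^\dag,\omega^\dag,c^\dag$ of the same types as above, now defined on $N$, together with
\[
\nu\in\Omega^0[1](N,\cV),\qquad \lambda\in\Omega^3[-2](N,\wedge^2\cV).
\]
In particular $\xi$ is tangent to $N$, and forms of degree greater than $\dim N$ vanish. The field $\nu$ will collect the transversal ghosts, and $\lambda$ will stand in for $\xi^\dag$. Put $E=\exp(\iota_\xi)$, which is a finite sum, and
\[
\sfb=-\nu+e+(\omega^\dag-\iota_\xi c^\dag)-c^\dag,\qquad \sfa=-c+e^\dag+\lambda .
\]
The change of variables, on every stratum, is
\begin{equation}\label{Psi}
\Psi\colon\qquad \cB=E^{-1}\sfb,\qquad \cA=\omega+E^{-1}\sfa .
\end{equation}
We shall show that $\Psi$ provides charts on the BF fields, and compute $\alpha_{BF}+S_{BF}$ in these charts. The two summands can be separated afterwards, since only the first contains $\delta$. For this purpose we abbreviate
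\begin{align*}
De&=\delta e+L^\omega_\xi e-[c,e],& D\omega&=\delta\omega+\iota_\xi F_\omega-d_\omega c,\\
De^\dag&=\delta e^\dag+L^\omega_\xi e^\dag-[c,e^\dag],& Dc&=\delta c+\tfrac12\big(\iota_\xi\iota_\xi F_\omega-[c,c]\big),
\end{align*}
and $D\xi=\delta\xi+\frac12[\xi,\xi]$. Definition \ref{def:GR} then becomes
\begin{equation}\label{GRtotal}
\alpha_{GR}+S_{GR}=\int_M\pair{e}{F_\omega}+\pair{e^\dag}{De}+\pair{\omega^\dag}{D\omega}+\pair{c^\dag}{Dc}+\iota_{D\xi}\xi^\dag .
\end{equation}

\subsection{The change of variables}

Let $W\subset\cV|_N$ be a subbundle of rank $k$. Denote by $\cG_W$ the space of gravitational variables for which $\nu$ takes values in $W$, and $e$ is the pullback of a triad with $e(TN)\oplus W=\cV|_N$.

\begin{lemma}\label{lem:charts}
$\Psi$ is a pointwise diffeomorphism from $\cG_W$ onto the open subset of $\cF^{(k)}_{\BFnd}$ on which $B(TN)\oplus W=\cV|_N$. As $W$ varies, these subsets cover $\cF^{(k)}_{\BFnd}$.
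\end{lemma}

\begin{proof}
The difference $e-B$ is nilpotent, since each of its terms contains $\xi$. The open conditions on $e$ and on $B$ therefore agree. To invert $\Psi$, consider the zero-form component of $E\cB=\sfb$:
\[
(\nu+\iota_\xi B)+\tfrac12\iota_\xi^2A^\dag+\tfrac16\iota_\xi^3\chi^\dag=-\tau .
\]
At each point, $u=\nu+\iota_\xi B$ is an invertible linear function of $(\xi,\nu)$. The left-hand side equals $u$ plus terms quadratic and cubic in the three odd components of $u$. Such a map has a polynomial inverse, found by an iteration that terminates because products of four components vanish. This determines $\xi$ and $\nu$.

The other components of $\sfb=E\cB$ now give $e$, $c^\dag$ and $\omega^\dag$. The components of $\cA=\omega+E^{-1}\sfa$ of form degrees $3,2,1,0$ give, in turn, $\lambda$, $e^\dag$, $\omega$ and $c$. Finally, the image of an injective $B$ always has a complement $W$.
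\end{proof}

\begin{lemma}\label{lem:conj}
The operator $E$ commutes with products, brackets and pairings, and leaves the top-degree component of a form unchanged. Moreover,
\begin{equation}\label{conj}
E(\delta+d_\omega)E^{-1}=\delta+d_\omega+L^\omega_\xi-\iota_{D\xi}.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence holds because $\iota_\xi$ is an even derivation that lowers the form degree. For \eqref{conj}, expand the left-hand side in iterated commutators with $\iota_\xi$. The first is $[\iota_\xi,\delta+d_\omega]=L_\xi^\omega-\iota_{\delta\xi}$. The second is $[\iota_\xi,L^\omega_\xi]=-\iota_{[\xi,\xi]}$, as both sides are derivations that kill zero-forms and send $dx^\mu$ to $-2\xi^\nu\partial_\nu\xi^\mu$. All further ones vanish, since contractions commute with $\iota_\xi$.
\end{proof}

\begin{proposition}\label{prop:identity}
On every stratum $N=M^{(k)}$,
\begin{equation}\label{identity}
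\Psi^*\big(\alpha^{(k)}_{BF}+S^{(k)}_{BF}\big)=\int_N\pair{\sfb}{R},
\end{equation}
where the components of $R=E(\delta\cA+F_\cA)$ of form degrees $0$, $1$ and $2$ are
\begin{equation}\label{R}
R_0=\iota_\xi D\omega-Dc,\qquad R_1=D\omega-\iota_{D\xi}e^\dag,\qquad R_2=F_\omega+De^\dag-\iota_{D\xi}\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{identity} is $\int_N\pair{\cB}{\delta\cA+F_\cA}$. By Lemma \ref{lem:conj} we may apply $E$ to both entries of the pairing, which gives \eqref{identity}. Next,
\[
\delta\cA+F_\cA=\delta\omega+F_\omega+(\delta+d_\omega)E^{-1}\sfa+\tfrac12E^{-1}[\sfa,\sfa],
\]
so \eqref{conj} yields
\[
R=E(\delta\omega+F_\omega)+\big(\delta+d_\omega+L_\xi^\omega-\iota_{D\xi}\big)\sfa+\tfrac12[\sfa,\sfa].
\]
Since $\sfa=-c+e^\dag+\lambda$ has no one-form component, we find
\begin{align*}
R_0&=\iota_\xi\delta\omega+\tfrac12\iota_\xi\iota_\xi F_\omega-\delta c-\iota_\xi d_\omega c+\tfrac12[c,c],\\
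R_1&=\delta\omega+\iota_\xi F_\omega-d_\omega c-\iota_{D\xi}e^\dag,\\
R_2&=F_\omega+\delta e^\dag+L_\xi^\omega e^\dag-\iota_{D\xi}\lambda-[c,e^\dag].
\end{align*}
These are the expressions \eqref{R}.
\end{proof}

\subsection{Equivalence on the bulk}

For $k=0$ we have $W=0$ and $\nu=0$, and $\cG_0$ is a global chart. We identify it with $\cF^{(0)}_{GR}$ by setting, for all even vector fields $Y$,
\begin{equation}\label{xidag}
\iota_Y\xi^\dag=-\pair{e}{\iota_Y\lambda}-\pair{\omega^\dag-\iota_\xi c^\dag}{\iota_Ye^\dag}.
\end{equation}
The four-form $\pair{e}{\lambda}$ vanishes, so $\pair{e}{\iota_Y\lambda}=\pair{\iota_Ye}{\lambda}$. As $e$ is invertible, \eqref{xidag} can be solved uniquely for $\lambda$. Hence $\Psi$ defines a pointwise diffeomorphism $\psi^{(0)}\colon\cF^{(0)}_{GR}\to\cF^{(0)}_{\BFnd}$ of degree $0$.

\begin{proposition}\label{prop:bulk}
We have
\[
\psi^{(0)*}\alpha^{(0)}_{BF}=\alpha_{GR}-\delta\int_M\pair{e}{e^\dag},\qquad \psi^{(0)*}S^{(0)}_{BF}=S^{(0)}_{GR}.
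\]
In particular, $\psi^{(0)}$ is a symplectomorphism and takes $Q_{GR}$ to $Q^{(0)}_{BF}$.
\end{proposition}

\begin{proof}
The three-form component of $\pair{\sfb}{R}$ is $\pair{e}{R_2}+\pair{\omega^\dag-\iota_\xi c^\dag}{R_1}-\pair{c^\dag}{R_0}$. Insert \eqref{R}. By \eqref{xidag}, the two terms containing $\iota_{D\xi}$ add up to $\iota_{D\xi}\xi^\dag$, and we obtain
\[
\pair{e}{F_\omega}+\pair{e}{De^\dag}+\pair{\omega^\dag}{D\omega}+\pair{c^\dag}{Dc}+\iota_{D\xi}\xi^\dag-\iota_\xi\pair{c^\dag}{D\omega}.
\]
The last term vanishes, because $\pair{c^\dag}{D\omega}$ is a four-form. The Leibniz rule and the invariance of the pairing give
\[
\pair{De}{e^\dag}-\pair{e}{De^\dag}=(\delta+\iota_\xi d-d\iota_\xi)\pair{e}{e^\dag}=(\delta-d\iota_\xi)\pair{e}{e^\dag}.
\]
Since $De$ is even, comparison with \eqref{GRtotal} shows that
\[
\psi^{(0)*}\big(\alpha^{(0)}_{BF}+S^{(0)}_{BF}\big)=\alpha_{GR}+S_{GR}+\int_M(d\iota_\xi-\delta)\pair{e}{e^\dag}.
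\]
This proves both formulas. By Proposition \ref{prop:BF}, the pullback of $Q^{(0)}_{BF}$ therefore has the property that defines $Q_{GR}$.
\end{proof}

\section{Fully extended BV-BFV structure of GR}\label{sec:extended}

\subsection{Extension and equivalence}

\begin{proof}[Proof of Theorems \ref{thm:extend} and \ref{thm:equiv}]
We show by induction on $k$ that the induced data of GR exist on $M^{(k)}$, and that there is a pointwise diffeomorphism $\psi^{(k)}\colon\cF^{(k)}_{GR}\to\cF^{(k)}_{\BFnd}$ matching the symplectic forms, the actions and the vector fields $Q$. The case $k=0$ is Proposition \ref{prop:bulk}.

Assume the claim for some $k\leq2$. Pulling back the identities of Proposition \ref{prop:BF}, we get
\begin{equation}\label{pulled}
\begin{aligned}
\iota_{Q^{(k)}_{GR}}\varpi^{(k)}_{GR}-\delta S^{(k)}_{GR}&=(r\circ\psi^{(k)})^*\alpha^{(k+1)}_{BF},\\
\tfrac12\iota_{Q^{(k)}_{GR}}\iota_{Q^{(k)}_{GR}}\varpi^{(k)}_{GR}&=(r\circ\psi^{(k)})^*S^{(k+1)}_{BF}.
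\end{aligned}
\end{equation}
Since $\psi^{(k)}$ is pointwise, $r\circ\psi^{(k)}$ depends only on the values of the fields along $M^{(k+1)}$. It thus factors as $\rho\circ\check\pi$ for a map
\[
\rho\colon\check\cF^{(k+1)}_{GR}\longrightarrow\cF^{(k+1)}_{\BFnd},
\]
which is a surjective submersion because $r\circ\psi^{(k)}$ is one. By \eqref{pulled},
\[
\check\alpha=\rho^*\alpha^{(k+1)}_{BF},\qquad\text{hence}\qquad\delta\check\alpha=\rho^*\varpi^{(k+1)}_{BF}.
\]
The differential of $\rho$ is onto and $\varpi^{(k+1)}_{BF}$ is nondegenerate, so the kernel of $\delta\check\alpha$ is exactly the vertical bundle of $\rho$.

The reduction therefore exists: $\cF^{(k+1)}_{GR}$ is the quotient of $\check\cF^{(k+1)}_{GR}$ by the fibres of $\rho$, and $\rho$ descends to a diffeomorphism $\psi^{(k+1)}$ with
\[
\psi^{(k+1)}\circ\pi^{(k)}_{GR}=r\circ\psi^{(k)}.
\]
Lemma \ref{lem:charts} equips the quotient with the charts $\cG_W$, in which $\psi^{(k+1)}$ is the pointwise map $\Psi$. By \eqref{pulled}, the one-form and the action induced on the quotient are the pullbacks of $\alpha_{BF}^{(k+1)}$ and $S_{BF}^{(k+1)}$. Since $r$ commutes with $Q$, the vector field $Q^{(k)}_{GR}$ projects to the pullback of $Q_{BF}^{(k+1)}$. This completes the induction.

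The remaining axioms of Definition \ref{def:extended}, including \eqref{axiom} for $k=3$, are pulled back from Proposition \ref{prop:BF}. The maps $\psi^{(k)}$ form a strong equivalence.
\end{proof}

\begin{remark}
The geometry of the strata enters only through Proposition \ref{prop:BF}. The argument thus applies to any stratification to which BF theory extends by restriction of the superfields.
\end{remark}

\subsection{Boundaries, corners, vertices}

It remains to write the data in gravitational variables. Along $M^{(k+1)}\subset M^{(k)}$, choose a transversal vector field $\partial_n$, split $\xi=\wt\xi+\xi^n\partial_n$ with $\wt\xi$ tangent to $M^{(k+1)}$, and let $j=\iota_{\xi^n\partial_n}$.

\begin{proposition}\label{prop:data}
In the charts $\cG_W$, the theory $\mathfrak{F}^{\uparrow3}_{GR}$ has the following data.
\begin{enumerate}
\item The one-forms and actions are given by
\begin{align*}
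\alpha^{(1)}+S^{(1)}&=\int_{M^{(1)}}-\pair{\nu}{F_\omega+De^\dag}+\pair{e}{D\omega-\iota_{D\xi}e^\dag}+\pair{\omega^\dag}{\iota_\xi D\omega-Dc},\\
\alpha^{(2)}+S^{(2)}&=\int_{M^{(2)}}-\pair{\nu}{D\omega}+\pair{e}{\iota_\xi D\omega-Dc},\\
\alpha^{(3)}+S^{(3)}&=\int_{M^{(3)}}\pair{\nu}{Dc}.
\end{align*}
\item For $k\geq1$, decompose $L^\omega_\xi\nu-[c,\nu]=\iota_Ze+w$, with $Z$ tangent to $M^{(k)}$ and $w$ in $W$. Then $Q\nu=w$, $Q\xi=\frac12[\xi,\xi]+Z$, and
\begin{align*}
Qe&=L^\omega_\xi e-[c,e]-d_\omega\nu+\iota_Z\omega^\dag,\\
Q\omega&=\iota_\xi F_\omega-d_\omega c+\iota_Ze^\dag,\\
Qc&=\tfrac12\big(\iota_\xi\iota_\xi F_\omega-[c,c]\big)+\iota_\xi\iota_Ze^\dag,\\
Qe^\dag&=F_\omega+L_\xi^\omega e^\dag-[c,e^\dag],\\
Q\omega^\dag&=d_\omega e+L^\omega_\xi\omega^\dag-[c,\omega^\dag]-[e^\dag,\nu].
\end{align*}
\item The projection $\pi^{(k)}$ is $\Psi^{-1}\circ r\circ\Psi$. In a chart $\cG_{\wt W}$ on $M^{(k+1)}$, and on the locus where $\wt W$ contains $W$ and $e(\partial_n)$, it is given by $\wt\xi$ and the pullbacks of
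\begin{align*}
\wt\nu&=\nu+je,& \wt e&=e-j(\omega^\dag-\iota_\xi c^\dag),& \wt\omega^\dag&=\omega^\dag,\\
\wt c&=c-\iota_\xi je^\dag,& \wt\omega&=\omega-je^\dag,& \wt e^\dag&=e^\dag-j\lambda .
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Proposition \ref{prop:identity} in dimensions $2$, $1$ and $0$.

For (2), note that \eqref{conj} and \eqref{R} remain valid with $-Q$ in place of $\delta$. Then $D\xi$ becomes $-Z$, where we define $Z=Q\xi-\frac12[\xi,\xi]$. The equations $Q\cA=F_\cA$ and $Q\cB=d_\cA\cB$ turn into $R=0$ and
\[
Q\sfb=(d_\omega+L^\omega_\xi+\iota_Z)\sfb+[\sfa,\sfb].
\]
The zero-form component of the latter is $\iota_Ze+Q\nu=L^\omega_\xi\nu-[c,\nu]$, which identifies $Z$ and $Q\nu$. The remaining components of the two equations are the formulas listed.

For (3), put $\wt E=\exp(\iota_{\wt\xi})$. Since $j^2=0$, we have $rE^{-1}=\wt E^{-1}r(1-j)$. Hence
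\[
r\cB=\wt E^{-1}r(\sfb-j\sfb),\qquad r\cA=r\omega+\wt E^{-1}r(\sfa-j\sfa).
\]
The one-form $-je^\dag$ in $\sfa-j\sfa$ contributes $-je^\dag+\iota_\xi je^\dag$ to $r\cA$, which accounts for $\wt\omega$ and $\wt c$. Reading off the other components, we see that $(r\cB,r\cA)$ is the image under $\Psi$ of the variables with a tilde. On the stated locus $\wt\nu$ takes values in $\wt W$, so these variables belong to $\cG_{\wt W}$.
\end{proof}

\begin{remark}
Let $W$ be spanned by the first $k$ of the auxiliary vectors $\epsilon_n,\epsilon_m,\epsilon_a$ of \cite{CS}, and let the transversal ghosts used there be the components of $\nu$. Then $\cG_W$ is the local trivialisation of \cite[Section 3]{CS}, and the locus in (3) corresponds to their normalisation $\epsilon_n\propto e_n$. Proposition \ref{prop:data} gives their formulas, up to sign conventions, integrations by parts and $\delta$-exact terms in $\alpha^{(k)}$. Expanding \eqref{Psi} gives the four maps of \cite[Section 4]{CS}.
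\end{remark}

\section{Cosmological constant}\label{sec:cosmo}

Add $\frac{\Lambda}{6}\int\Tr\cB^3$ to each $S^{(k)}_{BF}$, and $\frac\Lambda2\cB^2$ to $Q\cA$. Proposition \ref{prop:BF} still holds. Indeed, both sides of the first identity in its proof gain $\frac\Lambda2\pair{\delta\cB}{\cB^2}$, and both sides of the second gain $\frac\Lambda6\,d\Tr\cB^3$. The equation $Q^2=0$ persists because $[\cB^2,\cB]=0$ and $Q\cB^2=d_\cA\cB^2$.

As in \cite[Section 2.3]{CSS}, Lemma \ref{lem:conj} gives $\int\Tr\cB^3=\int\Tr\sfb^3$. In codimensions $0,1,2,3$ the new term is therefore the integral of the trace of
\[
\tfrac{\Lambda}{6}\,e^3,\qquad -\tfrac\Lambda2\,\nu e^2,\qquad \tfrac\Lambda2\,\nu^2e,\qquad -\tfrac\Lambda6\,\nu^3
\]
respectively. In codimension one we used that $\nu^2=0$, since $W$ has rank one. The first of these is the cosmological term of GR. Proposition \ref{prop:bulk} and the induction of Section \ref{sec:extended} now apply unchanged, so both theorems hold for every $\Lambda$, with the same spaces of fields, projections and maps $\psi^{(k)}$.

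\end{document}
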